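# An elementary proof of the Chang–Oh theorem on general Krull rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang and Oh proved that a commutative ring is a finite product of Krull domains and special primary rings if and only if every principal ideal is a $u$-product of prime ideals. They also gave four further equivalent conditions. We prove the full six-part theorem from the definitions, using only basic commutative algebra. The proof does not use Mori's structure theorem for $\pi$-rings, Kang's characterization of Krull rings, the $v$- and $t$-operations, or invertibility of ideals.

## 1. The theorem

### Definitions

Rings are commutative with $1\ne0$, and local rings need not be Noetherian. An element is *regular* if it is not a zero divisor, and $T$ denotes the total quotient ring of $R$. A *prime element* is a generator of a prime ideal, so $0$ is a prime element of a domain. Products of ideals are finite, and the empty product is $R$. A ring is *connected* if its only idempotents are $0$ and $1$.

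A *special primary ring* (SPR) is a local ring whose maximal ideal is principal and nilpotent. Every ideal of an SPR is a power of the maximal ideal.

A *valuation* on $T$ will mean a surjection $v:T\to\mathbb Z\cup\{\infty\}$ with $v(xy)=v(x)+v(y)$ and $v(x+y)\ge\min(v(x),v(y))$. The ring $R$ is a *Krull ring* if there is a possibly empty family of valuations on $T$ such that:

- $R=\{x\in T: v(x)\ge0\text{ for all }v\}$;
- each regular element of $R$ has value $0$ for all but finitely many $v$;
- each $v$ is positive at some regular element of $T$.

A *Krull domain* is a domain that is a Krull ring, that is, a locally finite intersection of discrete valuation rings (DVRs) of its fraction field. In the usual equivalent definition, these DVRs are the localizations at the height-one primes [Ma, Theorem 12.3]. Fields count as Krull domains and as unique factorization domains (UFDs).

Let $\mathcal G$ be the set of finitely generated ideals $J$ of $R$ that contain a regular element and satisfy $J^{-1}=R$, where $J^{-1}=\{x\in T:xJ\subseteq R\}$. For an ideal $I$ of $R$, put
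$$I_u=\{x\in T: xJ\subseteq I\text{ for some }J\in\mathcal G\}\subseteq R .$$
We call $I$ a *$u$-ideal* if $I_u=I$. A *$u$-product of primes* is an ideal $(P_1\cdots P_n)_u$ with all $P_i$ prime.

**Theorem** (Chang–Oh [CO]). *The following are equivalent for a ring $R$.*

1. *$R$ is a general Krull ring, that is, a finite direct product of Krull domains and SPRs.*
2. *Every principal ideal of $R$ is a $u$-product of primes.*
3. *For every $a\in R$, the ideal $(aR)_u$ is a $u$-product of primes.*
4. *Every $u$-ideal of $R$ is a $u$-product of primes.*
5. *$R$ is a Krull ring, $\dim T=0$, and every minimal prime of $R$ is principal.*
6. *$R$ is a Krull ring, $\dim T=0$, and $0$ is a product of prime elements of $R$.*

### Previous work

A *$\pi$-ring* is a ring in which every principal ideal is a product of prime ideals. Mori [Mo] proved that such a ring is a finite product of $\pi$-domains and SPRs; see [G, §46]. Characterizations of Krull domains by star products of primes are due to Krull, Nishimura, Tramel and Levitz; see [L] and the survey in [CO]. Kang [K, Theorem 13] extended them to regular ideals in rings with zero divisors.

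Independently of Chang and Oh, Juett [J] proved the analogue of (1)⇔(4) for the $w$-operation. I rely on the accounts of his result in [CO] and [Z] and have not examined its proof. The only proof of the six-part theorem that I know is the original one.

### What is new

The contribution of this note is the proof. The table lists the results that the original proof imports and what replaces them.

| Used in [CO] | Used here |
|---|---|
| Mori's structure theorem and its local case [G, Theorems 46.11 and 46.8] | A short direct proof of the local case (Lemma 1) |
| Kang's theorem, transferred to $u$ through $t$-invertibility and a comparison of maximal $t$-, $w$- and $u$-ideals | Localization at height-one primes of a domain (Propositions 4 and 6) |
| Primary decomposition of $(0)$ and a splitting lemma for integrally closed rings | The explicit idempotent $a/(a+b)$ (Lemma 3) |
| $t$-invertibility of regular height-one primes, for (5)⇒(1) | Division of a nilpotent by a regular element (Proposition 5) |
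| A theorem of Anderson and Chun [AC, Theorem 10], for (5)⇔(6) | A direct argument with a multiplicative set |

The main saving is that Lemma 1 does two jobs: it separates the minimal primes, and it supplies the DVRs. So there is no need to prove that $R$ is a Krull ring, or even integrally closed, before decomposing it.

Several ingredients are known and are reproved here. The statement of Lemma 1 is classical [G, §46], and its proof starts by adapting the usual argument that invertible ideals of a local ring are principal. Lemma 2 and Proposition 6 follow standard arguments for the $w$-operation; compare [WM]. Localizing at prime $u$-ideals to obtain $\pi$-rings, and splitting $R$ inside $T$, are ideas present in [CO].

## 2. Three lemmas

**Lemma 1.** *A local $\pi$-ring $(R,\mathfrak m)$ is a UFD or an SPR.*

*Proof.* Since $R$ is local, $x\notin x\mathfrak m$ whenever $x\ne0$. Also, if $P$ is prime and $y\in P\setminus\mathfrak mP$, then $y$ is a prime element. Indeed, one prime factor of $yR$ lies in $P$, and a second factor would put $y$ in $\mathfrak mP$.

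Let $x$ be a nonzero nonunit and write $xR=P_1\cdots P_n$. The products $y_1\cdots y_n$ with $y_i\in P_i$ generate $xR$, so one of them lies outside $x\mathfrak m=\mathfrak mP_1\cdots P_n$. This product is a unit multiple of $x$, and $y_i\notin\mathfrak mP_i$ for each $i$. Thus every nonzero nonunit is a product of prime elements. If $R$ is a domain, it is a UFD.

Otherwise, factoring two nonzero elements with product zero gives $0=p_1\cdots p_n$ with nonzero prime elements $p_i$. Any nonunit $q$ dividing $p_i$ lies in $p_iR$: if $p_i=qr$ and $q\notin p_iR$, then $r\in p_iR$, so $p_i\in p_i\mathfrak m$, which is impossible. Every prime element divides some $p_i$, and hence $\mathfrak m=\bigcup_i p_iR$. By prime avoidance, $\mathfrak m=p_jR$ for some $j$. Then $p_j$ divides every $p_i$, so $p_iR=\mathfrak m$ for every $i$, and $\mathfrak m^n=0$. ∎

Let $\mathcal Q$ be the set of prime ideals of $R$ that contain no member of $\mathcal G$.

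**Lemma 2.** *Let $I,I'$ be ideals of $R$.*

*(a) $I_u$ is an ideal containing $I$. If $I\subseteq I'_u$, then $I_u\subseteq I'_u$. In particular, $(I_u)_u=I_u$.*

*(b) $(sR)_u=sR$ if $s$ is zero or regular.*

*(c) $I_uR_Q=IR_Q$ for all $Q\in\mathcal Q$.*

*(d) An ideal that contains no member of $\mathcal G$ lies in some $Q\in\mathcal Q$.*

*(e) Every nonunit lies in some $Q\in\mathcal Q$.*

*Proof.* (a) The set $\mathcal G$ contains $R$. It is closed under products, because $xJJ'\subseteq R$ gives $xJ\subseteq R$ and then $x\in R$. Hence $I_u$ is an ideal containing $I$. If $xJ\subseteq I'_u$ with $J\in\mathcal G$, then finite generation of $J$ gives $xJJ'\subseteq I'$ for some $J'\in\mathcal G$, so $x\in I'_u$.

(b) Let $J\in\mathcal G$. If $xJ=0$, then $x=0$. If $s$ is regular and $xJ\subseteq sR$, then $x/s\in J^{-1}=R$.

(c) We have $JR_Q=R_Q$ for all $J\in\mathcal G$.

(d) Members of $\mathcal G$ are finitely generated, so by Zorn's lemma the ideal lies in an ideal $Q$ that is maximal among those containing no member of $\mathcal G$. If $x,y\notin Q$, then $Q+xR$ and $Q+yR$ contain members of $\mathcal G$. Their product lies in $Q+xyR$, so $xy\notin Q$. Thus $Q\in\mathcal Q$.

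(e) If $sR$ contains a member of $\mathcal G$, then $s$ is regular and $1\in(sR)_u=sR$. Now apply (d). ∎

**Lemma 3.** *Let $A,B$ be ideals of a connected ring $R$ with $AB=0$ and $B\ne0$. Suppose that $a\in A$, $b\in B$, and $a+b$ is regular. Then $e=a/(a+b)\in T$ is idempotent and $e(A+B)=A$. If $e\in R$, then $A=0$.*

*Proof.* Clearly $eB=0$, so $e\neq1$. For $x\in A$ we have $ax=(a+b)x$, so $ex=x$. In particular $ea=a$, whence $e^2=e$. If $e\in R$, then $e=0$ by connectedness, and $A=eA=0$. ∎

## 3. The connected case

Suppose that $(0)$ is a product of primes. Replace each factor by a minimal prime inside it, and collect the copies of one of them. This gives
$$P^kB=0,\tag{$*$}$$
where $P$ is a minimal prime, $k\geq1$, and $B$ is a possibly empty product of minimal primes different from $P$. In particular $B\not\subseteq P$, so $B\ne0$.

**Proposition 4.** *A connected ring $R$ satisfying (3) is a Krull domain or an SPR.*

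*Proof.* For each $Q\in\mathcal Q$, Lemma 2(c) shows that $R_Q$ is a $\pi$-ring. By Lemma 1 it is a UFD or an SPR. In particular, $Q$ contains only one minimal prime.

Since $(0)_u=(0)$, condition (3) makes $(0)$ a product of primes, so we have $(*)$. No $Q\in\mathcal Q$ contains $P^k+B$, so this ideal contains some $J\in\mathcal G$ by Lemma 2(d). Choose a regular element $a+b\in J$ with $a\in P^k$ and $b\in B$. The idempotent of Lemma 3 satisfies $eJ\subseteq P^k\subseteq R$, so $e\in J^{-1}=R$. Therefore $P^k=0$, and $P$ lies in every prime ideal.

*Case $P\ne0$.* Take $0\ne x\in P$. Its annihilator contains no regular element, so it lies in some $Q\in\mathcal Q$. Then $x/1$ is a nonzero nilpotent of $R_Q$. Hence $R_Q$ is an SPR, which forces $Q=P$.

Thus $R_P$ is an SPR and is not a domain. It is a localization of $R_{Q'}$ for every $Q'\in\mathcal Q$, so no $R_{Q'}$ is a domain. Each is therefore an SPR, and $\mathcal Q=\{P\}$. By Lemma 2(e), every nonunit lies in $P$, so $R=R_P$ is an SPR.

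*Case $P=0$.* Now $R$ is a domain. If $x\in\bigcap_{Q\in\mathcal Q}R_Q$, then the ideal $\{r\in R:rx\in R\}$ lies in no $Q\in\mathcal Q$. It therefore contains some $J\in\mathcal G$, and $x\in J^{-1}=R$. So $R=\bigcap_{Q\in\mathcal Q}R_Q$.

Each $R_Q$ is a UFD, hence the intersection of its localizations at height-one primes, which are DVRs. A prime contained in a member of $\mathcal Q$ belongs to $\mathcal Q$. So $R$ is the intersection of the DVRs $R_H$, where $H$ runs over the height-one primes in $\mathcal Q$.

Finally, let $a\ne0$ and write $(aR)_u=(P_1\cdots P_n)_u$. If $a$ lies in such an $H$, then $P_1\cdots P_nR_H=aR_H$ is nonzero and proper. So $0\ne P_i\subseteq H$ for some $i$, and $H=P_i$. The intersection is therefore locally finite, and $R$ is a Krull domain. ∎

**Proposition 5.** *Conditions (5) and (6) are equivalent for every ring. A connected ring satisfying them is a Krull domain or an SPR.*

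*Proof.* Under either condition $\dim T=0$, so every prime of $T$ contracts to a minimal prime of $R$. Consequently, an element lying in no minimal prime of $R$ is a unit of $T$, and so is regular.

If (5) holds, every prime of $T$ meets the multiplicative set generated by the prime elements of $R$. This set must then contain $0$, which is (6). Conversely, if $0=p_1\cdots p_n$ with prime elements $p_i$, then every minimal prime contains some $p_iR$ and so equals it.

Now let $R$ be connected and satisfy both conditions. A valuation takes the value $0$ or $\infty$ at an idempotent, and $\infty$ at a nilpotent. Hence $R$ contains all idempotents and all nilpotents of $T$.

In $(*)$, write $P=pR$ and $B=bR$. Every minimal prime contains exactly one of $p^k$ and $b$, so $p^k+b$ is regular. Lemma 3 gives $P^k=0$. Thus $P$ is the only minimal prime, and every element outside $P$ is regular.

If $p=0$, then $R$ is a domain, hence a Krull domain. Suppose that $p\ne0$, and let $s\in R\setminus P$. The nilpotent $p/s\in T$ lies in $R$, hence in $P$, say $p/s=pr$. Then $p(1-sr)=0$. So $1-sr$ is a zero divisor, hence lies in $P$ and is nilpotent. It follows that $s$ is a unit. Therefore $R$ is local with nilpotent maximal ideal $pR$, that is, an SPR. ∎

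**Proposition 6.** *Krull domains and SPRs satisfy (2), (4) and (5).*

*Proof.* If $R$ is an SPR, then $R=T$ is a Krull ring, defined by the empty family. Its only prime is principal, and every ideal is a power of that prime. Also $\mathcal G=\{R\}$, so $u$ is the identity. All three conditions follow.

Let $R$ be a Krull domain. Then (5) is clear, and (2) follows from (4) by Lemma 2(b). The zero ideal is prime, so it remains to factor $I_u$ for an ideal $I\ne0$.

For each height-one prime $H$, write $IR_H=H^{n_H}R_H$. Almost all $n_H$ are zero. Put $I'=\prod_H H^{n_H}$. Then $I$ and $I'$ are nonzero ideals with the same localization at every $H$.

For $x\in I$, the ideal $C=\{r\in R:rx\in I'\}$ is therefore nonzero and lies in no $H$. Choose $0\ne c\in C$, and choose $c_H\in C\setminus H$ for each of the finitely many $H$ containing $c$. These elements generate an ideal $J\subseteq C$ lying in no $H$, so $J^{-1}\subseteq\bigcap_HR_H=R$. Hence $J\in\mathcal G$ and $x\in I'_u$. By Lemma 2(a) and symmetry, $I_u=I'_u$. ∎

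## 4. Proof of the theorem

We first check that each of (2)–(5) holds for $R=R_1\times R_2$ if and only if it holds for both factors.

The total quotient ring is $T_1\times T_2$. The ideals of $R$ have the form $I_1\times I_2$, and the primes have the form $P_1\times R_2$ or $R_1\times P_2$. Finite generation, regularity and $J^{-1}$ are determined coordinatewise, so
$$(I_1\times I_2)_u=(I_1)_u\times(I_2)_u .$$
This settles (2), (3), (4), and the conditions on $\dim T$ and on minimal primes in (5).

For the Krull condition, note that $(1,0)(0,1)=0$. A valuation on $T$ is therefore infinite on $T_1\times0$ or on $0\times T_2$, and so factors through the projection to the other factor. Thus a family of valuations on $T$ amounts to a family on $T_1$ together with a family on $T_2$. The three requirements for a Krull ring hold for $R$ exactly when they hold in each coordinate.

**(1) ⇒ (2), (4), (5).** Apply Proposition 6 to each factor.

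**(2) ⇒ (3) and (4) ⇒ (3).** Both follow from $(I_u)_u=I_u$.

**(5) ⇔ (6).** This is part of Proposition 5.

**(3) ⇒ (1) and (5) ⇒ (1).** In either case $(0)$ is a product of primes, say $n$ of them. In any decomposition $R=R_1\times\cdots\times R_m$, a prime ideal is proper in only one coordinate, so $m\le n$. Choose a decomposition with $m$ maximal. Its factors are connected and inherit (3) or (5), respectively. By Proposition 4 or 5, each factor is a Krull domain or an SPR. ∎

**Remark.** A $\pi$-ring satisfies (3), and its direct factors are $\pi$-rings. So Mori's structure theorem, which is an input to the original proof, is a consequence of this one.
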